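\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Aa}{\mathbf{A}_a}
\newcommand{\Ka}{\mathbf{K}_a}
\newcommand{\Pa}{\mathbf{P}_a}
\newcommand{\heading}[1]{\par\bigskip\centerline{\sc #1}\nopagebreak\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Neumann series reconstruction\\[2pt] for multi-wave imaging with large damping}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{}
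\begin{abstract}
\noindent{\sc Abstract.} Palacios proved that in a strictly convex, non-trapping domain the initial data of a damped wave can be recovered from its boundary values by a Neumann series, whatever the size of the damping. In this article we give a short proof of that theorem under the same hypotheses. We construct no parametrix, and we use neither a boundary stability estimate nor unique continuation for the wave equation. Beyond basic well-posedness and functional analysis, the only result we quote is propagation of singularities in free space.
\end{abstract}

\noindent{\it Keywords:} Multiwave imaging; time reversal; Neumann series; damped wave equation

\heading{1. Introduction}

In {\it thermoacoustic} and {\it photoacoustic tomography} (TAT/PAT), a body absorbs a brief electromagnetic pulse and responds by emitting ultrasound. The acoustic part of the imaging problem is to find the source of this wave from the pressure recorded on a surface $\partial\Omega$ around the body during a time interval $[0,T]$. A simple model that accounts for absorption of sound is the damped wave equation
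\[
(\partial_t^2+a\partial_t-c^2\Delta)u=0,
\]
with sound speed $c(x)>0$ and attenuation coefficient $a(x)\geq0$.

For $a=0$, Stefanov and Uhlmann \cite{SU} found a time reversal whose error operator is a contraction, so that the source is the sum of a Neumann series. Homan \cite{Homan} obtained the same conclusion for small $a$. Palacios \cite{P} removed the smallness assumption by changing the sign of $a$ in the backward problem. His result is Theorem \ref{main} below; it was later revisited and extended in \cite{AP,P2}.

The hard part of the theorem is to show that a fixed fraction of the energy lies outside $\Omega$ at time $T$. In \cite{P} this is done, following \cite{SUbrain}, with interior and boundary parametrices, G\aa rding's inequality, Egorov's theorem, a stability estimate for the boundary data, and Tataru's unique continuation theorem \cite{Tataru}. The simplest proof of this estimate that we know of, and the closest to ours, is due to Do, Haltmeier, Kowar, Nguyen and Nuster \cite[Lemma 2.4]{DHKNN}. They combine a Gronwall lower bound for the energy with the observation of \cite{SU} that the part of the wave remaining in $\Omega$ depends compactly on the data. One must then show that no nonzero wave is supported in $\overline\Omega$ at both $t=0$ and $t=T$. For this they appeal to Homan's uniqueness argument, so their proof still rests on Tataru's theorem.

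We keep the Gronwall bound and the compactness, and show that the compactness already takes care of uniqueness. The waves supported in $\overline\Omega$ at $t=0$ and $t=T$ are the fixed vectors of the compact operator in question, so they form a finite-dimensional space. They are smooth, and $\partial_t$ preserves both support conditions. If the space were nonzero, it would therefore contain a wave $e^{\lambda t}\psi(x)$ with $\psi\neq0$ compactly supported, which one integration by parts rules out. We never need to know where the wave is at intermediate times. Moreover, by working with an orthogonal projection in place of the exterior energy, we pass from this uniqueness to the contraction without further estimates.

The device of finding an eigenfunction in a finite-dimensional space of invisible solutions is that of Bardos, Lebeau and Rauch \cite{BLR}. In \cite{P2} it is applied to damped waves with vanishing boundary measurements, after a stability estimate has been derived from a parametrix. The weighted integration by parts is the classical Carleman argument with a linear weight (see, e.g., \cite{Salo}), and the energy inequality that opens Section 5 is from \cite{P}. Our contribution is to apply these ideas directly to the two-time support condition, which removes Tataru's theorem along with all analysis of boundary data. The parts of the earlier arguments that we use are proved below.

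\heading{2. Preliminaries}

Throughout, $\Omega\subset\RR^n$ is a bounded domain with smooth boundary, and $c,a\in C^\infty(\RR^n)$ satisfy $c>0$, $a\geq0$, with $c=1$ and $a=0$ outside $\Omega$. Functions are complex valued; the result for real data follows by restriction. For a function $z(t,x)$ we write $\zz=[z,z_t]$. For a bounded smooth domain $U$ and a pair $\bg=[g_1,g_2]$, let
\[
E_U(\bg)=\int_U\big(|\nabla g_1|^2+c^{-2}|g_2|^2\big)\,dx ,
\]
and let $\HH(U)=H^1_0(U)\oplus L^2(U)$ be the Hilbert space with norm $E_U^{1/2}$. Its elements are extended by zero outside $U$.

We use two standard facts about linear wave equations (see \cite[\S7.2]{Evans} and \cite[Ch.~3, \S8]{LM}; the damping is a bounded perturbation). First, given $F\in C([0,T];L^2(U))$ and Cauchy data in $\HH(U)$ at $t=0$ or at $t=T$, the equation $(\partial_t^2\pm a\partial_t-c^2\Delta)z=F$ has exactly one solution with $\zz\in C([0,T];\HH(U))$, and
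\begin{equation}\label{energy}
\frac{d}{dt}E_U(\zz(t))=2\operatorname{Re}\int_U c^{-2}(F\mp az_t)\,\overline{z_t}\,dx .
\end{equation}
Second, for $\ff\in\HH(\Omega)$ the problem
\begin{equation}\label{forward}
(\partial_t^2+a\partial_t-c^2\Delta)u=0\ \text{ in }\RR\times\RR^n,\qquad \uu(0)=\ff,
\end{equation}
has exactly one solution with $\uu\in C(\RR;H^1(\RR^n)\times L^2(\RR^n))$. Its support spreads with finite speed in both time directions, and $u$ is smooth if its Cauchy data at some time are in $C_0^\infty(\RR^n)^2$. In system form,
\[
\uu_t=\Pa\uu,\qquad \Pa[g_1,g_2]=[g_2,\;c^2\Delta g_1-ag_2].
\]

Given $T>0$, fix an open ball $B\supset\overline\Omega$ that contains the support of $\uu(t)$ for all $0\le t\le T$ and all $\ff\in\HH(\Omega)$. We denote by $\|\cdot\|$ the norm of $\HH(B)$, which contains $\HH(\Omega)$ isometrically. By \eqref{energy},
\begin{equation}\label{decay}
\frac{d}{dt}\|\uu(t)\|^2=-2\int_\Omega ac^{-2}|u_t|^2dx\geq-2\|a\|_\infty\|\uu(t)\|^2,
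\end{equation}
and hence
\begin{equation}\label{gronwall}
e^{-T\|a\|_\infty}\|\ff\|\leq\|\uu(T)\|\leq\|\ff\| .
\end{equation}
In particular, the set of final states
\[
V=\{\uu(T):\ \ff\in\HH(\Omega)\}
\]
is a closed subspace of $\HH(B)$.

Let $\Pi$ be the orthogonal projection of $\HH(B)$ onto $\HH(\Omega)$. If $\phi$ is the harmonic function in $\Omega$ that equals $g_1$ on $\partial\Omega$, then
\begin{equation}\label{proj}
\Pi\bg=[g_1-\phi,\;g_2]\ \text{ in }\Omega,\qquad \|\Pi\bg\|^2=E_\Omega(\bg)-\int_\Omega|\nabla\phi|^2dx\leq E_\Omega(\bg),
\end{equation}
because $g_1-\phi\in H^1_0(\Omega)$ and $\int_\Omega\nabla\phi\cdot\nabla\overline\eta\,dx=0$ for all $\eta\in H^1_0(\Omega)$.

\heading{3. Main result}

The measurement produced by $\ff\in\HH(\Omega)$ is
\[
h=\Lambda_a\ff:=u|_{[0,T]\times\partial\Omega},
\]
where $u$ solves \eqref{forward}. In TAT/PAT one has $\ff=[f,-af]$, but this form plays no role here. The time reversal operator of \cite{P} is $\Aa h:=\vv(0)$, where $\vv\in C([0,T];H^1(\Omega)\times L^2(\Omega))$ solves
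\begin{equation}\label{backward}
\left\{\begin{array}{rcl}
(\partial_t^2-a\partial_t-c^2\Delta)v&=&0\quad\text{in }(0,T)\times\Omega,\\
\vv(T)&=&[\phi,0],\\
v|_{[0,T]\times\partial\Omega}&=&h,
\end{array}\right.
\end{equation}
and $\phi$ is the harmonic extension of $h(T)$ to $\Omega$.

To see that $v$ exists, let $\ww\in C([0,T];\HH(\Omega))$ be the solution of
\begin{equation}\label{error}
(\partial_t^2-a\partial_t-c^2\Delta)w=-2au_t\ \text{ in }(0,T)\times\Omega,\qquad \ww(T)=\Pi\uu(T).
\end{equation}
The function $u$ satisfies the same differential equation, so by \eqref{proj} $v=u-w$ solves \eqref{backward}. It is the only solution, since the difference of two solutions has zero Dirichlet data and zero final data. Thus the error operator $\Ka:=\mathrm{Id}-\Aa\Lambda_a$ maps $\HH(\Omega)$ to itself, and
\[
\Ka\ff=\ww(0).
\]

Geodesics and lengths refer to the metric $c^{-2}dx^2$. Let $T_0(\Omega)$ be the supremum of the lengths of the geodesics contained in $\overline\Omega$.

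\begin{theorem}[{Palacios \cite[Theorem 1]{P}}]\label{main}
Let $(\Omega,c^{-2}dx^2)$ be strictly convex, and let $T_0(\Omega)<T<\infty$. Then the operator norm of $\Ka$ on $\HH(\Omega)$ is less than $1$, and every $\ff\in\HH(\Omega)$ is given by
\[
\ff=\sum_{m=0}^\infty\Ka^m\Aa h,\qquad h=\Lambda_a\ff .
\]
\end{theorem}

\heading{4. Propagation of singularities}

\noindent{\bf 4.1 Geodesics.}
The geometric hypotheses enter only through the following consequence:
\begin{equation}\label{G}
\text{no geodesic segment of length $T$ has both endpoints in $\overline\Omega$.}
\end{equation}
Indeed, the metric is Euclidean to infinite order on $\partial\Omega$, so $\partial\Omega$ is also strictly convex in the Euclidean sense, and $\overline\Omega$ is a convex set. Outside $\overline\Omega$ geodesics are straight lines, so a geodesic that leaves $\overline\Omega$ cannot return. A segment with both endpoints in $\overline\Omega$ therefore lies in $\overline\Omega$, and its length is at most $T_0(\Omega)<T$.

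\medskip
\noindent{\bf 4.2 Smoothness at time $T$.}
We recall H\"ormander's theorem (\cite[Theorem 6.1.1]{DH}, \cite[Theorem 26.1.1]{Ho}). {\it If $Q$ is a differential operator with smooth coefficients and real principal symbol $p$, and $u$ is a distribution with $Qu=0$, then $WF(u)$ is contained in $\{p=0\}$ and is invariant under the Hamilton flow of $p$.} For \eqref{forward} we have $p=c^2|\xi|^2-\tau^2$, whatever $a$ is. The null bicharacteristics project to the curves $t\mapsto(t,\gamma(t))$, $t\in\RR$, with $\gamma$ a unit speed geodesic. Hence every point of the singular support of $u$ lies on such a curve that is entirely contained in the singular support.

\begin{proposition}\label{compact}
Every $\bg\in V$ is smooth in a neighborhood of $\overline\Omega$, and the restriction $\Pi|_V:V\to\HH(\Omega)$ is compact.
\end{proposition}

\begin{proof}
Let $\bg=\uu(T)$. If $u$ were singular at $(T,x)$ with $x\in\overline\Omega$, it would be singular at $(0,\gamma(0))$ for some unit speed geodesic with $\gamma(T)=x$. But $\gamma(0)\notin\overline\Omega$ by \eqref{G}, so $u$ vanishes near $(0,\gamma(0))$ by finite speed of propagation. This proves the first claim.

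The map $\bg\mapsto\bg|_\Omega$ is bounded from $V$ to $H^1(\Omega)\times L^2(\Omega)$, and we have just seen that it takes values in $H^2(\Omega)\times H^1(\Omega)$. By the closed graph theorem it is bounded into the second space, and by Rellich's theorem it is compact into the first. Since $\|\Pi\bg\|^2\le E_\Omega(\bg)$, the operator $\Pi|_V$ is compact.
\end{proof}

\heading{5. Proof of Theorem \ref{main}}

Apply \eqref{energy} to \eqref{error}, complete the square, and compare with \eqref{decay}:
\begin{align*}
\frac{d}{dt}\|\ww(t)\|^2&=2\operatorname{Re}\int_\Omega ac^{-2}(w_t-2u_t)\,\overline{w_t}\,dx\\
&=2\int_\Omega ac^{-2}\big(|w_t-u_t|^2-|u_t|^2\big)\,dx\ \geq\ \frac{d}{dt}\|\uu(t)\|^2 .
\end{align*}
Integrating over $[0,T]$ gives
\begin{equation}\label{loss}
\|\ff\|^2-\|\Ka\ff\|^2\geq\|\uu(T)\|^2-\|\Pi\uu(T)\|^2 .
\end{equation}
To bound the right-hand side from below, we show that the subspaces $V$ and $\HH(\Omega)$ make a positive angle.

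\begin{proposition}\label{angle}
The norm $\theta$ of $\Pi|_V$ is less than $1$.
\end{proposition}

\begin{proof}
Since $\Pi$ is an orthogonal projection, $\theta\le1$. Suppose that $\theta=1$, and let
\[
N=V\cap\HH(\Omega)=\{\bg\in V:\ \|\Pi\bg\|=\|\bg\|\}.
\]
A compact operator on a Hilbert space attains its norm, so $N\neq\{0\}$. The same compact operator is the identity on $N$, so $\dim N<\infty$.

We claim that $\Pa N\subset N$. Let $\bg=\uu(T)\in N$. It vanishes outside $\overline\Omega$ and, by Proposition \ref{compact}, is smooth near $\overline\Omega$. Thus $\bg\in C_0^\infty(\RR^n)^2$, and $u$ is smooth everywhere. Now $u_t$ also solves the damped wave equation, with Cauchy data $\Pa\uu(0)$ at $t=0$ and $\Pa\bg$ at $t=T$. As $\Pa$ is a differential operator, both pairs are smooth and supported in $\overline\Omega$, so both belong to $\HH(\Omega)$. This says that $\Pa\bg\in V\cap\HH(\Omega)$, as claimed.

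It follows that $\Pa$ has an eigenvector in $N$, with some eigenvalue $\lambda\in\mathbb{C}$. It has the form $[\psi,\lambda\psi]$, where $0\neq\psi\in C_0^\infty(\RR^n)$ is supported in $\overline\Omega$ and
\[
\Delta\psi=q\psi,\qquad q=c^{-2}(\lambda^2+\lambda a)\in L^\infty(\RR^n).
\]
For $s>0$, the function $\psi_s=e^{sx_1}\psi$ satisfies
\[
2s\,\partial_1\psi_s=\Delta\psi_s+s^2\psi_s-q\psi_s .
\]
Multiply by $\partial_1\overline{\psi_s}$, integrate over $\RR^n$, and take real parts. The first two terms on the right contribute $\frac12\int\partial_1\big(s^2|\psi_s|^2-|\nabla\psi_s|^2\big)dx=0$. With $d$ the Euclidean diameter of $\Omega$, Poincar\'e's inequality in the variable $x_1$ then yields
\[
2s\|\partial_1\psi_s\|_{L^2}^2\leq\|q\|_\infty\|\psi_s\|_{L^2}\|\partial_1\psi_s\|_{L^2}\leq d\,\|q\|_\infty\|\partial_1\psi_s\|_{L^2}^2 .
\]
For $2s>d\|q\|_\infty$ this forces $\partial_1\psi_s=0$. Since $\psi_s$ has compact support, $\psi=0$, a contradiction.
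\end{proof}

By \eqref{loss}, Proposition \ref{angle} and \eqref{gronwall},
\[
\|\ff\|^2-\|\Ka\ff\|^2\geq(1-\theta^2)\|\uu(T)\|^2\geq(1-\theta^2)\,e^{-2T\|a\|_\infty}\|\ff\|^2 .
\]
Therefore
\begin{equation}\label{rate}
\|\Ka\|^2\leq1-(1-\theta^2)\,e^{-2T\|a\|_\infty}<1 .
\end{equation}
Finally, $\Aa h=(\mathrm{Id}-\Ka)\ff$, so $\sum_{m=0}^{M-1}\Ka^m\Aa h=\ff-\Ka^M\ff$, which tends to $\ff$ in $\HH(\Omega)$ as $M\to\infty$. This proves Theorem \ref{main}.\qed

\begin{remark}
We never used that geodesics cross $\partial\Omega$ transversally. The conclusion of Theorem \ref{main} holds for any bounded smooth domain, convex or not, and any $T>0$ for which \eqref{G} is true.
\end{remark}

\begin{remark}
The number $\theta$ in \eqref{rate} depends on $\Omega$, $c$, $a$ and $T$. As in \cite{P,DHKNN}, the constant comes from a compactness argument, and the proof gives no explicit value for it.
\end{remark}

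\renewcommand{\refname}{\centerline{\large\sc References}}
\end{document}
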